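\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}
\newcommand{\cd}[1]{\delta_{[k]\sm\{#1\}}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Robust matchings in $k$-partite $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$, and let $H$ be a $k$-partite $k$-graph with parts of large size $n$ and partite minimum codegrees $a_1\ge\dots\ge a_k$. Put $\sigma=\sum a_i$. Han, Zang and Zhao proved that $H$ has a matching of size $\min\{n-1,\sigma\}$ if $a_2\ge\epsilon n$, and Bowtell and Mycroft removed the condition on $a_2$. For all $a_1,\dots,a_k$ we determine, up to a constant factor, the least $p$ for which such a matching must be likely to survive when each edge is kept with probability $p$. It has order $\log n/n^{k-1}$ when $a_2\ge\epsilon n$, and can have order $1/n^{k-2}$ otherwise.

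We also strengthen the deterministic theorem in two ways. For parts of arbitrary sizes $n_1\le\dots\le n_k$ with $n_3$ large, there is a matching of size $\min\{n_1,n_3-1,\sigma\}$; this answers a question of Bowtell and Mycroft on rainbow matchings. For equal parts, $\sigma$ can be replaced by $\sigma+(\tau-\sigma)/k$, where $\tau$ is the vertex cover number.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-subsets, called edges, of a vertex set $V(H)$. It is \emph{$k$-partite} with parts $V_1,\dots,V_k$ if these sets partition $V(H)$ and each edge meets each of them once. A set is \emph{crossing} if it meets each part at most once. We write $\nu(H)$ for the largest size of a \emph{matching}, that is, a family of disjoint edges, and $\tau(H)$ for the smallest size of a \emph{cover}, that is, a set meeting all edges. The degree $\deg(S)$ of a set $S$ is the number of edges containing it. Let $\cd{i}(H)$ be the least degree of a crossing $(k-1)$-set disjoint from $V_i$, and put $\sigma(H)=\sum_{i=1}^k\cd{i}(H)$.

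Suppose that all parts have size $n$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} showed that codegrees above $n/2$ force a perfect matching. Much less is needed for a slightly smaller matching. K\"uhn and Osthus \cite{KO} obtained $n-k+2$ disjoint edges from codegrees at least $n/k$. For large $n$, Lu, Wang and Yu \cite{LWY} and Han, Zang and Zhao \cite{HZZ} raised this to $n-1$, in analogy with the non-partite results of \cite{RRS,Han}. More generally, the main theorem of \cite{HZZ} gives
\begin{equation}\label{eq:old}
\nu(H)\ge\min\{n-1,\sigma(H)\}
\end{equation}
for large $n$, provided that two of the $k$ codegrees exceed $\epsilon n$. Bowtell and Mycroft \cite{BM} proved \eqref{eq:old} for large $n$ without this proviso.

We ask how robustly \eqref{eq:old} holds. Let $H_p$ be obtained by keeping each edge of $H$ independently with probability $p$. For non-partite $k$-graphs, Kang, Kelly, K\"uhn, Osthus and Pfenninger \cite{KKKOP} and Pham, Sah, Sawhney and Simkin \cite{PSSS} showed that perfect and near perfect matchings survive at $p=C\log n/n^{k-1}$ when the degree condition holds with a constant factor to spare. The exact codegree condition for perfect matchings is also treated in \cite{KKKOP}. Our main result needs no room in the degree condition and covers every choice of codegrees.

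Given integers $n\ge a_1\ge\dots\ge a_k\ge0$, define
\begin{equation}\label{eq:par}
\begin{gathered}
t=\min\Big\{n-1,\sum_{i=1}^k a_i\Big\},\qquad q=\max\{t-a_1,0\},\qquad h=n-a_1+a_2+1,\\
p^*=\frac{\log(t+1)}{n^{k-1}}+\frac{\log(q+1)}{h\,n^{k-2}}.
\end{gathered}
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
For every $k\ge3$ there are $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $a_1,\dots,a_k$ as above with $a_1\ge1$. Let $H$ be a $k$-partite $k$-graph with parts of size $n$ and $\cd{i}(H)\ge a_i$ for all $i$. If $p\ge Cp^*$, then $\PP(\nu(H_p)\ge t)\ge1/2$. Conversely, some such $H$ has $\PP(\nu(H_p)\ge t)<1/2$ for all $p\le p^*/C$.
\end{theorem}

Taking a union of independent copies, we see that $p\ge jCp^*$ gives probability at least $1-2^{-j}$. Since $p^*=O(1/n)$, the case $p=1$ recovers \eqref{eq:old}. The hypothesis $a_2\ge\epsilon n$ of \cite{HZZ} is not needed for existence, but it does matter for robustness: if $a_1=n-2$ and $a_2=1$, then $p^*$ has order $n^{2-k}$. Under that hypothesis our proof gives the following.

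\begin{corollary}\label{cor:dense}
For $k\ge3$ and $\epsilon>0$ there is $C$ such that if $H$ is as in Theorem~\ref{thm:main}, $a_2\ge\epsilon n$ and $p\ge C\log n/n^{k-1}$, then $\nu(H_p)\ge t$ with probability tending to $1$ as $n\to\infty$.
\end{corollary}

The proof also leads to two deterministic improvements of \eqref{eq:old}. The first allows parts of any sizes. It shows that one edge has to be given up only when the three smallest parts are equal.

\begin{theorem}\label{thm:sizes}
For every $k\ge3$ there is $n_0$ such that every $k$-partite $k$-graph $H$ with parts of sizes $1\le n_1\le\dots\le n_k$ and $n_3\ge n_0$ satisfies
\[\nu(H)\ge\min\{n_1,\,n_3-1,\,\sigma(H)\}.\]
\end{theorem}

A \emph{rainbow matching} for $H_1,\dots,H_s$ is a matching whose edges are taken from different $H_j$. Applying Theorem~\ref{thm:sizes} to the $(k+1)$-graph with edges $\{j\}\cup e$, $e\in H_j$, gives the next statement.

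\begin{corollary}\label{cor:rainbow}
Let $k\ge2$ and let $n$ be large in terms of $k$. Let $H_1,\dots,H_s$ be $k$-partite $k$-graphs on the same parts of size $n$, with $\cd{i}(H_j)\ge a_i$ for all $i,j$. If every crossing $k$-set is an edge of at least $m$ of them, then there is a rainbow matching of size $\min\{s,n-1,m+\sum a_i\}$.
\end{corollary}

Bowtell and Mycroft \cite{BM} found a rainbow matching of size $m+\sum a_i$ when $s$ and $n$ exceed this number by at least $k-1$, and also in a range where $m$ is small compared with $\sum a_i$. They suggested that it exists much more generally \cite[Section~1.2]{BM}. Corollary~\ref{cor:rainbow} confirms this for large $n$, with no restriction on $m$ or the $a_i$.

The second improvement raises the bound itself.

\begin{theorem}\label{thm:cover}
For every $k\ge3$ there is $n_0$ such that every $k$-partite $k$-graph $H$ with parts of size $n\ge n_0$ satisfies
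\[\nu(H)\ge\min\Big\{n-1,\ \sigma(H)+\frac{\tau(H)-\sigma(H)}{k}\Big\}.\]
\end{theorem}

A cover that contains no whole part has at least $\cd{i}(H)$ vertices in each $V_i$. Hence $\tau(H)\ge\min\{n,\sigma(H)\}$, and Theorem~\ref{thm:cover} implies \eqref{eq:old}.

Two standard constructions (see \cite{HZZ}) show the limits of these results. In the \emph{space barrier} $H_0$ we fix sets $A_i\subseteq V_i$ of size $a_i$ and take all crossing $k$-sets meeting $\bigcup A_i$. In the \emph{divisibility barrier} we take sets $A_i\subseteq V_i$ of size within $1$ of $|V_i|/2$ for $i\le3$, with odd total size. The edges are the crossing $k$-sets with an even number of vertices in $A_1\cup A_2\cup A_3$. If $n_1=n_2=n_3$ is large, this $k$-graph has $\sigma\ge n_1$ and $\nu<n_1$. Thus each term in Theorem~\ref{thm:sizes} is needed.

By Theorem~\ref{thm:cover}, $\nu(H)=\sigma(H)\le n-2$ occurs only for subgraphs of a space barrier with the same codegrees. Placing a few disjoint copies of an intersecting $k$-partite $k$-graph with cover number $\kappa$ outside $\bigcup A_i$ in $H_0$ gives $\tau-\sigma=\kappa(\nu-\sigma)$. Truncated projective planes have $\kappa=k-1$. The counterexamples to Ryser's conjecture announced in \cite{Ryser} have $\kappa=k$, which makes the denominator in Theorem~\ref{thm:cover} optimal for infinitely many $k$.

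\medskip
We now set up the proof of Theorem~\ref{thm:main}. A random matching $M$ is \emph{$\theta$-spread} if $\PP(S\subseteq M)\le\theta^{|S|}$ for every set $S$ of edges. Deleting edges from $M$ preserves this property. If $M$ is $\theta$-spread, and $M'$ is $\theta'$-spread conditionally on every value of $M$, then $M\cup M'$ is $(\theta+\theta')$-spread. We use these two observations freely, together with the following theorem of Frankston, Kahn, Narayanan and Park.

\begin{theorem}[{\cite[Theorem 1.6 and Section 2]{FKNP}}]\label{thm:FKNP}
There is an absolute constant $K$ such that if a hypergraph $H$ has a $\theta$-spread random matching of size $\ell$ and $p\ge K\theta\log(\ell+1)$, then $\PP(\nu(H_p)\ge\ell)\ge3/4$. Moreover, this probability tends to $1$ as $\ell\to\infty$.
\end{theorem}

For the sake of Theorem~\ref{thm:sizes} we allow a slight imbalance: $H$ has \emph{order $n$} if its parts have size $n$, except for at most two of size $n-1$. We work with sequences of $k$-graphs of order $n\to\infty$. Asymptotic notation refers to the sequence, and implicit constants may depend on it. Uniform constants then follow by considering a sequence of counterexamples. In particular, we obtain no explicit values of $C$ or $n_0$. A \emph{spread matching} is an $O(n^{1-k})$-spread random matching.

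The first two of our three cases concern sequences with
\begin{equation}\label{eq:star}
\cd{i}(H)\ge(\alpha_i-o(1))n\quad(i\in[k]),\qquad\text{where }\alpha_1\ge\dots\ge\alpha_k\ge0,\quad\sum\alpha_i=1,\quad\alpha_2>0
\end{equation}
and the $\alpha_i$ are fixed. Such a sequence is \emph{extremal} if there are sets $C_i\subseteq V_i$ of size $(1-\alpha_i+o(1))n$ whose union spans $o(n^k)$ edges.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
If a sequence satisfies \eqref{eq:star} and has no extremal subsequence, then for large $n$ there is a spread matching of size $n-1$ in $H$.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
If a sequence satisfies \eqref{eq:star} and is extremal, then along a subsequence either $H$ has a spread matching of size $n-1$, or there is a set $A$ with $|A|\le n-1$ and $|A\cap V_i|=(\alpha_i+o(1))n$ for all $i$ such that:
\begin{enumerate}
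\item[(i)] every matching $M$ of $H\sm A$ with $|A|+|M|\le n-1$ can be enlarged by a spread matching to size $|A|+|M|$;
\item[(ii)] $H\sm A$ has a spread matching of size $d$ whenever $0<d\le\min\{n-1,\sigma(H)\}-|A|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[One large codegree]\label{thm:one}
Suppose that $\cd{i}(H)\ge a_i$ for all $i$, with notation as in \eqref{eq:par}, and that $a_1=n-o(n)$ and $a_2=o(n)$. Then there is a set $A\subseteq V_1$ of size $n-o(n)$ such that for large $n$:
\begin{enumerate}
\item[(i)] every matching $M$ of $H\sm A$ can be enlarged by a spread matching to size $\min\{n-1,|A|+|M|\}$;
\item[(ii)] if $d=t-|A|>0$, then either $H\sm A$ has a spread matching of size $d$, or $d<2q$ and $H\sm A$ has an $O(1/(hn^{k-2}))$-spread random matching of size $d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}]
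We prove the upper bound for all $H$ of order $n$. It suffices to show that every sequence has a subsequence along which some $p=O(p^*)$ works.

Suppose first that $\max\{a_2,n-t\}=\Omega(n)$. Add $u=\lfloor(n-1-t)/(k-1)\rfloor$ new vertices to each part and make them \emph{universal}, meaning that every crossing $k$-set containing one of them is an edge. The new $k$-graph has order $n'=n+u$ and codegrees at least $a_i+u$. Moreover $a_2+u=\Omega(n)$ and $n'-k<t+ku\le n'-1$. So \eqref{eq:star} holds along a subsequence, with $\alpha_i=\lim(a_i+u)/\sum_j(a_j+u)$. Along a further subsequence, Theorems~\ref{thm:nonext} and~\ref{thm:ext} give a spread matching of size at least $t+ku$. At most $ku$ of its edges contain new vertices, so $H$ has a spread matching of size $t$. Theorem~\ref{thm:FKNP} completes this case and also gives Corollary~\ref{cor:dense}.

Otherwise we may assume that $a_2$ and $n-t$ are $o(n)$, and Theorem~\ref{thm:one} applies. Take two independent random subgraphs with edge probability $O(p^*)$. By (ii) and Theorem~\ref{thm:FKNP}, with probability at least $3/4$ the first contains a matching of $H\sm A$ of size $\max\{t-|A|,0\}$. Given this matching, (i) shows that the second enlarges it to size $t$ with probability at least $3/4$. As $(3/4)^2>1/2$, the upper bound follows.

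For the lower bound take $H=H_0$. Suppose that $X$ is a nonempty subset of one part, and that each $v\in X$ is assigned a family of at most $L$ edges through $v$. If $p\le\min\{1/2,c\log(|X|+1)/L\}$, then each family is disjoint from $H_p$ with probability at least $(|X|+1)^{-2c}$, independently. For a small absolute constant $c$, it follows that at least $\min\{2,|X|\}$ families are disjoint from $H_p$ with probability more than $1/2$.

If $\sum a_i\le n-1$, then a matching of size $t$ covers the vertices of $\bigcup A_i$ by distinct edges. We take $X=A_1$ with $L=n^{k-1}$. If $q\ge1$, we also take $X=A_2$ and the edges avoiding $A_1$, with $L=hn^{k-2}$. Here $a_1\ge t/k$ and $a_2\ge q/k$. If $\sum a_i\ge n$, then a matching of size $t$ misses only one vertex of $V_1$. We take $X=V_1$ with $L=n^{k-1}$. If $q\ge1$, we also take $X=V_1\sm A_1$, which has size $q+1$, with $L=khn^{k-2}$. In both cases the two choices give the two terms of $p^*$.
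\end{proof}

Section~2 develops the tools for constructing spread matchings. Theorems~\ref{thm:nonext}--\ref{thm:one} are proved in Sections~3--5, and Theorems~\ref{thm:sizes} and~\ref{thm:cover} in Sections~6 and~7.

\medskip\noindent\textbf{Notation.}
We write $e(H)$ for the number of edges and $\Delta(H)$ for the largest vertex degree. Deleting a vertex set $W$ gives $H\sm W$. A \emph{non-edge} is a crossing $k$-set that is not an edge. For a crossing $k$-set $x$, let $N_i(x)$ be the set of $v\in V_i$ for which $(x\sm V_i)\cup\{v\}$ is an edge.

\section{Spread matchings in $k$-partite $k$-graphs}

In this section $k\ge2$. We begin with two random greedy procedures.

\begin{fact}\label{fact:greedy}
\textup{(i)} A $k$-graph $G$ with $e(G)\ge2kd\Delta(G)>0$ has a $(2d/e(G))$-spread random matching of size $d$.

\textup{(ii)} Suppose that the vertices of a set $W$ are covered one at a time, each by an edge that contains no other vertex of $W$ and is chosen uniformly from at least $L$ candidates disjoint from the earlier edges. Then the resulting matching is $(1/L)$-spread.
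\end{fact}

\begin{proof}
For (i), choose $d$ edges in turn, each uniformly among those disjoint from the earlier ones. There are always at least $e(G)/2$ candidates, and the edges of a set $S$ can be assigned to steps in at most $d^{|S|}$ ways. In (ii), each edge can be chosen at only one step.
\end{proof}

We refer to (ii) as \emph{covering $W$ greedily}.

Our main tool deduces spreadness from the existence of matchings in subgraphs of bounded size. Bounded random samples are used for related purposes in \cite{FK,KMP,JLS}. Here we use them as switchings.

Let $H$ be $k$-partite, with each part of size $m$ or $m+1$. A \emph{frame} is a family of $m$ disjoint crossing $k$-sets, which need not be edges. Given a frame $F$, a member $x\in F$ and $J\subseteq F\sm\{x\}$, let $H(F,x,J)$ be obtained by deleting the vertices of all members of $F\sm(J\cup\{x\})$. We say that $J$ \emph{repairs} $x$ if $H(F,x,J)$ has a matching of size $|J|+1$ that covers the vertices of $x$ by $k$ different edges.

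\begin{lemma}\label{lem:repair}
For $k\ge2$ and $s\ge k-1$ there is $C$ such that the following holds for large $m$. Suppose that for every frame $F$ and every $x\in F$, at least half of the $s$-subsets of $F\sm\{x\}$ repair $x$. Then $H$ has a matching of size $m$, and a uniformly random such matching is $Cm^{1-k}$-spread.
\end{lemma}

\begin{proof}
Put $b=((s+2)!)^k$. Let $\mathcal F_j$ be the set of ordered frames whose first $j$ members are edges, so that $|\mathcal F_0|\ge(m!)^k$. For $j<m$, averaging gives $s$ positions whose members repair the $(j+1)$st member in at least half of $\mathcal F_j$. Refilling these $s+1$ positions with the repairing matching gives an element of $\mathcal F_{j+1}$, and each element arises at most $b$ times. Hence $|\mathcal F_{j+1}|\ge|\mathcal F_j|/(2b)$. The number of matchings of size $m$ is therefore at least
\begin{equation}\label{eq:count}
(2b)^{-m}(m!)^{k-1}.
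\end{equation}

Let $M$ be uniform among these matchings. Fix a set $S$ of at most $m/(8s)$ edges and an edge $e\notin S$. In a matching of size $m$ containing $S\cup\{e\}$, at least $\frac14\binom{m-1}{s}$ sets $J$ repair $e$ and avoid $S$. Each yields a new matching of size $m$ containing $S$. Conversely, given the new matching, its $s+1$ inserted edges include the $k$ edges meeting $e$. So they can be identified in at most $m^{s+1-k}$ ways, and then there are at most $b$ possibilities for the old matching and $J$. Thus
\[\PP(S\cup\{e\}\subseteq M)\le O(m^{1-k})\,\PP(S\subseteq M).\]
Induction gives the required bound for $|S|\le m/(8s)$.

A larger set $S$ lies in at most $(m+1)^{1+(k-1)(m-|S|)}$ matchings of size $m$. By \eqref{eq:count} there is $C_1=C_1(k,s)\ge1$ with
$\PP(S\subseteq M)\le C_1^m m^{(1-k)|S|}\le(C_1^{8s}m^{1-k})^{|S|}$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $H$ be a $k$-partite $k$-graph with parts of large size $m$, in which every vertex lies in at most $m^{k-1}/(3k)$ non-edges. Then $H$ has an $O(m^{1-k})$-spread random perfect matching.
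\end{lemma}

\begin{proof}
Let $x^0$ be a member of a frame, and choose distinct further members $x^1,\dots,x^{k-1}$. For $i\in[k]$, let $y^i$ take its vertex in $V_j$ from $x^{i+j}$, with superscripts modulo $k$. The sets $y^i$ are disjoint. Each contains exactly one vertex of $x^0$, depending only on $i$, and each determines $(x^1,\dots,x^{k-1})$. So at most $m^{k-1}/3$ choices make some $y^i$ a non-edge. Lemma~\ref{lem:repair} now applies with $s=k-1$.
\end{proof}

\section{Non-extremal $k$-graphs: proof of Theorem~\ref{thm:nonext}}

We first prove a deterministic stability lemma. Its first case adapts the absorbers and the exchange argument of \cite[Lemmas 2.1 and 3.1]{HZZ}, which go back to \cite{RRS,KO,Han}. The second case starts from the reduction to bipartite graphs in \cite{KO}. In contrast with \cite{HZZ}, no exception is made for divisibility barriers.

\begin{lemma}\label{lem:stab}
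A sequence satisfying \eqref{eq:star} and $\nu(H)\le n-2$ has an extremal subsequence.
\end{lemma}

\begin{proof}
\emph{Case 1: $\alpha_3>0$.} The order of the first three parts plays no role here, so assume that $|V_3|=n$. Let $S$ consist of two vertices $w,w'\in V_3$ and one vertex $s_i$ of each other part $V_i$. An edge $\{v_1,\dots,v_k\}$ disjoint from $S$, with $v_i\in V_i$, \emph{absorbs} $S$ if
\[\{v_1,s_2,w,v_4,\dots,v_k\}\quad\text{and}\quad\{s_1,v_2,w',s_4,\dots,s_k\}\]
are edges. Choosing $v_4,\dots,v_k$ and then $v_1,v_2,v_3$, we find $\Omega(n^k)$ absorbing edges. Choose $\lceil\log^2n\rceil$ edges independently and uniformly. With high probability they form a matching $M_0$, and by Chernoff's bound $M_0$ contains at least $k+1$ absorbing edges for every $S$.

Let $M$ be a maximum matching of $H\sm V(M_0)$. Any matching of size at most $n-2$ leaves some set $S$ uncovered. So if $|M_0|+|M|\ge n-k-2$, then at most $k+1$ absorptions give a matching of size $n-1$, a contradiction. Hence there are disjoint crossing $k$-sets $x^0,\dots,x^k$ avoiding $V(M_0\cup M)$.

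Let $M_i^l$ be the set of edges of $M$ meeting $N_i(x^l)$. By maximality, $N_i(x^l)\subseteq V(M_0\cup M)$, so $|M_i^l|\ge(\alpha_i-o(1))n$. If $i\ne j$ and $l\ne l'$, then $M_i^l\cap M_j^{l'}=\emptyset$, since a common edge could be replaced by two. Now fix $i$ and $l\ne l'$, and assign the other $k-1$ superscripts bijectively to the other $k-1$ subscripts. The resulting $k-1$ sets are disjoint from each other and from $M_i^l\cup M_i^{l'}$. Thus $|M_i^l\cup M_i^{l'}|\le(\alpha_i+o(1))n$. Consequently
\[D_i=V(M)\cap\bigcap_l N_i(x^l)\]
has size $(\alpha_i+o(1))n$, and each edge of $M$ has at most one vertex in $D=\bigcup D_i$.

Let $C$ consist of the vertices outside $D$ in the edges of $M$ meeting $D$. Then $|C\cap V_i|=(1-\alpha_i+o(1))n$. An edge $f\subseteq C$ would meet at most $k$ edges of $M$. We could replace each of these by an edge through its vertex in $D$, using a different $x^l$ each time, and then add $f$. This contradicts maximality. So $C$ spans no edge, and the sequence is extremal.

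\smallskip
\emph{Case 2: $\alpha_3=0$.} Now $\alpha_1+\alpha_2=1$. For $u\in V_1$, let $L(u)\subseteq V_2\times\dots\times V_k$ be the family of sets forming an edge with $u$. It has density at least $\alpha_2-o(1)$. Choose a uniformly random family $P$ of $n-1$ disjoint members of $V_2\times\dots\times V_k$. By Azuma's inequality for random permutations, we can fix $P$ so that every $L(u)$ and every $L(u)\cap L(u')$ has the same density in $P$ as in the whole product, up to $o(1)$.

Join each $u\in V_1$ to the members of $P\cap L(u)$. This bipartite graph has no matching of size $n-1$. By K\H{o}nig's theorem there are nonempty $X\subseteq V_1$ and $Y\subseteq P$ with $|X|+|Y|\ge n$ and no edges between them. The degree conditions give $|X|\le(\alpha_2+o(1))n$ and $|Y|\le(\alpha_1+o(1))n$. So both are asymptotic equalities, and each $u\in X$ is joined to all but $o(n)$ members of $P\sm Y$. Therefore the families $L(u)$, $u\in X$, have density $\alpha_2+o(1)$ and pairwise differ in $o(n^{k-1})$ members. In the same way we find $X'\subseteq V_2$ of size $(\alpha_1+o(1))n$ whose corresponding families have density $\alpha_1+o(1)$ and pairwise differ in $o(n^{k-1})$ members. Put $Z=V_1\sm X$ and $Z'=V_2\sm X'$.

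For $z\in V_3\times\dots\times V_k$, let $G_z$ be the graph of pairs in $V_1\times V_2$ forming an edge with $z$. Fix one vertex of $X$ and one of $X'$, and let $R_z\subseteq V_2$ and $R'_z\subseteq V_1$ be their neighborhoods in $G_z$. By the degree conditions and Markov's inequality, all but $o(n^{k-2})$ sets $z$ have the following properties, up to errors of $o(n)$ vertices and $o(n^2)$ pairs. The sets $R_z$ and $R'_z$ have sizes $\alpha_2n$ and $\alpha_1n$. The graph $G_z$ equals $X\times R_z$ on $X\times V_2$, and equals $R'_z\times X'$ on $V_1\times X'$.

These two descriptions agree on $X\times X'$ only if $G_z$ is almost empty or almost complete there. We say that $z$ has type $0$ or type $1$ accordingly. For type $0$, the sets $R_z,R'_z$ are almost equal to $Z',Z$, so $G_z$ is almost complete on $X\times Z'$ and $Z\times X'$. For type $1$, the set $X'$ is almost contained in $R_z$, so $\alpha_1=\alpha_2=1/2$ and $R_z,R'_z$ are almost equal to $X',X$. Then $G_z$ is almost empty on $X\times Z'$ and $Z\times X'$, and by the degree conditions it is almost complete on $Z\times Z'$.

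If type $1$ occurs only $o(n^{k-2})$ times along a subsequence, then $X,X',V_3,\dots,V_k$ witness extremality. If type $0$ does, then $X,Z',V_3,\dots,V_k$ witness it. So suppose that each type occurs $\Omega(n^{k-2})$ times. We show that $\nu(H)\ge n-1$, a contradiction.

A random choice gives a family $Q$ of $\min_{i\ge3}|V_i|$ disjoint sets $z$ such that the subfamilies $Q_0,Q_1$ of the two types have size $\Omega(n)$ and together miss only $o(n)$ members. Regard $H$ as inducing a $3$-graph with parts $V_1,V_2,Q$. At least one of these parts has size $n$, every vertex has degree $\Omega(n^2)$, and the four products
\[X\times X'\times Q_1,\qquad Z\times Z'\times Q_1,\qquad X\times Z'\times Q_0,\qquad Z\times X'\times Q_0\]
contain $o(n^3)$ non-edges. There is a set of $o(n)$ vertices, containing $Q\sm(Q_0\cup Q_1)$, outside which each vertex lies in $o(n^2)$ of these non-edges. Cover this set greedily and delete the covered vertices, keeping the same names for all sets.

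Next delete one more vertex from each of the three parts that originally had size $n$. We can do this so that $y=(|X|+|X'|-|Q_0|)/2$ is an integer. The remaining vertices split into balanced subproducts of the four products above, with parts of sizes $y$, $|Q_1|-y$, $|X|-y$ and $|X'|-y$. The first two numbers are $|Q_1|/2+o(n)$ and the last two are $|Q_0|/2+o(n)$. By Lemma~\ref{lem:dense} each subproduct has a perfect matching. Altogether we obtain $n-1$ disjoint edges.
\end{proof}

To pass to random samples, we express non-extremality through single crossing sets. Call $H$ of order $n$ \emph{$(\delta,\gamma)$-good} if $\cd{i}(H)\ge(\alpha_i-\delta)n$ for all $i$, and every crossing $k$-set $y$ satisfies
\begin{equation}\label{eq:good}
\sum_i|N_i(y)|\ge(1+\gamma)n\qquad\text{or}\qquad e\Big(H\sm\bigcup_iN_i(y)\Big)\ge\gamma n^k.
\end{equation}
Under \eqref{eq:star}, a sequence is extremal if and only if \eqref{eq:good} fails for some $y$ and some $\gamma=o(1)$. Indeed, if it fails, then the sets $V_i\sm N_i(y)$ witness extremality. Conversely, if $C_1,\dots,C_k$ witness extremality, then averaging gives $y\in\prod C_i$ with $|N_i(y)\cap C_i|=o(n)$ for all $i$. By \eqref{eq:star}, each $N_i(y)$ then differs from $V_i\sm C_i$ in $o(n)$ vertices.

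\begin{lemma}\label{lem:good}
For every $\gamma>0$ there is $\delta>0$ such that the following holds for large $n$. If $H$ is $(\delta,\gamma)$-good of order $n$ and $x$ is a crossing $k$-set, then some matching of size $n-1$ covers the vertices of $x$ by $k$ different edges.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$. It satisfies \eqref{eq:star} and has no extremal subsequence. All vertices have degree $\Omega(n^{k-1})$, so we can cover $x$ greedily by $k$ edges. Deleting their vertices preserves both properties of the sequence. By Lemma~\ref{lem:stab}, the remainder has a matching of size $n-k-1$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
There is $\gamma>0$ such that $H$ is $(o(1),2\gamma)$-good for large $n$. Take $\delta$ from Lemma~\ref{lem:good}, and let $s$ be a large constant. Fix a frame $F$ of size $n-1$ and $x\in F$. Choose $s$ distinct members of $F\sm\{x\}$ at random, one after another, and call their set $J$. Then $H'=H(F,x,J)$ has order $s+2$.

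A crossing $k$-set $y$ of $H'$ is specified by saying, for each part, whether its vertex comes from $x$, from the $j$th chosen member, or from outside the frame. Fix one of these at most $(s+2)^k$ specifications, and condition on the at most $k$ chosen members that supply $y$. Consider
\[\frac{|N_i(y)\cap V(H')|}{s+2}\quad(i\in[k])\qquad\text{and}\qquad\frac{e(H'\sm\bigcup_iN_i(y))}{(s+2)^k}.\]
Their expectations are within $O(1/s)$ of the corresponding normalized quantities for $H$. Exchanging one chosen member changes them by $O(1/s)$. By Azuma's inequality for sampling without replacement, each differs from its counterpart in $H$ by more than $\min\{\delta,\gamma\}/(2k)$ with probability $e^{-\Omega(s)}$.

A union bound shows that $H'$ is $(\delta,\gamma)$-good with probability at least $1/2$. In that event $J$ repairs $x$, by Lemma~\ref{lem:good}. Lemma~\ref{lem:repair} with $m=n-1$ completes the proof.
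\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}

As in \cite[Section 4]{HZZ}, we use a small matching to cover the atypical vertices and to adjust sizes, and we finish in almost complete subgraphs. Each of these steps now has to be spread.

\smallskip\noindent\emph{Step 1. Almost complete subgraphs.}
Let $C_1,\dots,C_k$ witness extremality, and put $C=\bigcup C_i$ and $I=\{i:\alpha_i>0\}$. For $i\in I$ let $Q_i=(V_i\sm C_i)\times\prod_{j\ne i}C_j$. At least $(\alpha_i-o(1))n\prod_{j\ne i}|C_j|$ edges lie in $V_i\times\prod_{j\ne i}C_j$, and only $o(n^k)$ of them lie inside $C$. Hence $Q_i$ contains $o(n^k)$ non-edges.

Choose a set $W$ of $o(n)$ vertices, containing $V_i\sm C_i$ for $i\notin I$, such that every vertex outside $W$ lies in $o(n^{k-1})$ edges inside $C$ and in $o(n^{k-1})$ non-edges of each $Q_i$. Any larger set of size $o(n)$ would serve equally well. Put $D=V(H)\sm(C\cup W)$, and remove the vertices of $W$ from $C$ and the $C_i$. The \emph{value} of a matching $M$ is
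\[|M|+|D\sm V(M)|=|D|+\sum_{e\in M}(1-|e\cap D|).\]

\begin{claim}\label{clm:finish}
If a matching $M$ of size $o(n)$ covers $W$ and has value $m\le n-1$, then it can be enlarged by a spread matching to size $m$. This remains true if one vertex of a part of size $n$ is first deleted from $H$, and from $D$ or $W$.
\end{claim}

\begin{proof}
Let $b_i=|(D\cap V_i)\sm V(M)|$. This is $\Omega(n)$ for $i\in I$ and zero otherwise. Each part $V_j$ has at least $n-1-|M|\ge\sum b_i$ uncovered vertices, so $C_j$ has at least $\sum_{i\ne j}b_i$. We can therefore choose vertex-disjoint subproducts of the $Q_i$, $i\in I$, on uncovered vertices, the $i$th having all parts of size $b_i$. Apply Lemma~\ref{lem:dense} to each.
\end{proof}

In particular, a matching of size $o(n)$ that covers $W$ and has value $n$ can be enlarged to size $n-1$, provided that $|V_i|=n$ for some $i\in I$. To see this, delete an uncovered vertex of $D\cap V_i$.

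\smallskip\noindent\emph{Step 2. Covering $W$.}
Fix $c>0$ such that any $r$ of the sets $C_j$ have product of sizes at least $cn^r$, and put $\eta=c\alpha_2/(4k^2)$. An integer $j$ is \emph{available} for $w\in W$ if at least $\eta n^{k-1}$ edges $e$ satisfy $e\cap W=\{w\}$ and $|e\cap D|=j$.

One of $0$ and $1$ is available for each $w$. Indeed, take $i\in\{1,2\}$ with $w\notin V_i$, choose a vertex of $C$ in each of the other $k-2$ parts, and complete an edge in $V_i\sm W$. This gives at least $c\alpha_2n^{k-1}/2$ edges with at most one vertex in $D$.

A \emph{plan} assigns an available integer $j(w)$ to each $w\in W$. Its value is $|D|+\sum_{w\in W}(1-j(w))$. Following any plan, we can cover $W$ greedily by a spread matching of the same value, while avoiding any given $o(n)$ other vertices. Let $W_0$ be the set of vertices for which $0$ is available, and put $A=D\cup W_0$. Then $|A\cap V_i|=(\alpha_i+o(1))n$. The \emph{standard plan} assigns $0$ on $W_0$ and $1$ elsewhere, and has value $|A|$.

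\begin{claim}\label{clm:small}
If $|A|\le n-1$, then $A$ satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:ext}.
\end{claim}

\begin{proof}
A matching $M$ as in (i) has size $o(n)$. Cover the rest of $W$ following the standard plan. The resulting matching has value $|A|+|M|$, and Claim~\ref{clm:finish} applies.

For (ii), some $i$ satisfies $\cd{i}(H)-|A\cap V_i|\ge d/k$. Hence $e(H\sm A)\ge cdn^{k-1}/k$. The definitions of $W$ and $W_0$ give $\Delta(H\sm A)\le2\eta n^{k-1}\le cn^{k-1}/(2k^2)$. Now apply Fact~\ref{fact:greedy}(i).
\end{proof}

\smallskip\noindent\emph{Step 3. Lowering the value.}
Passing to a subsequence, we may assume that the number of edges with two or three vertices outside $C$ is either $\Omega(n^k)$ or $o(n^k)$. Which of these holds does not depend on the choice of $W$.

In the first case, there is $j\in\{2,3\}$ such that $\Omega(n^k)$ edges avoid $W$ and have exactly $j$ vertices in $D$. By Claim~\ref{clm:small} we may assume that $|A|\ge n$. Use Fact~\ref{fact:greedy}(i) to choose a spread matching of $\lfloor(|A|-n+1)/(j-1)\rfloor=o(n)$ such edges, and then follow the standard plan. The value obtained is $n-1$, or possibly $n$ if $j=3$. If $j=3$, then $|I|\ge3$, so $|V_i|=n$ for some $i\in I$. Either way, Step~1 gives a spread matching of size $n-1$.

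In the second case $\alpha_3=0$, since otherwise the members of $(V_2\sm C_2)\times(V_3\sm C_3)\times C_4\times\dots\times C_k$ would lie in $\Omega(n^k)$ edges. Moreover, the sets $V_1\sm C_1,V_2\sm C_2,C_3,\dots,C_k$ span $o(n^k)$ edges. The codegree condition into $V_1$ then gives $\alpha_1\le1-\alpha_1$. So $\alpha_1=\alpha_2=1/2$, and these sets form a second witness of extremality.

Carry out Steps 1 and 2 for both witnesses with the same $W$ and $\eta$, and use primes for the second. Then $D$ and $D'$ partition $(V_1\cup V_2)\sm W$. By Claim~\ref{clm:small} we may assume that $|A|,|A'|\ge n$.

If $e\cap W=\{w\}$, then $|e\cap D|+|e\cap D'|$ equals $1$ for $w\in V_1\cup V_2$ and equals $2$ otherwise. So plans for the two witnesses correspond to each other, and corresponding values sum to $|V_1|+|V_2|$. The first witness thus has a plan of value $|A|\ge n$ and a plan of value $|V_1|+|V_2|-|A'|\le|V_1|+|V_2|-n$. Pass from the former to the latter by changing one $j(w)$ at a time. Each step changes the value by at most $2$, and by at most $1$ if $w\in V_1\cup V_2$.

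If $V_1$ or $V_2$ has size $n$, then we meet a plan of value $n-1$ or $n$, and Step~1 applies. If both have size $n-1$, then the last value is at most $n-2$. Either we meet the value $n-1$, or some step goes from $n$ to $n-2$. Such a step changes $j(w)$ from $0$ to $2$ for some $w\notin V_1\cup V_2$. The part containing $w$ has size $n$, and deleting $w$ leaves a plan of value $n-1$. In every case Claim~\ref{clm:finish} gives a spread matching of size $n-1$. \qed

\section{Proof of Theorem~\ref{thm:one}}

As in \cite{BM}, the difficulty lies in covering the few vertices of $V_1$ that have small degree. We reduce this to a problem about bipartite graphs.

\begin{lemma}\label{lem:bip}
There is an absolute constant $C$ such that the following holds for every integer $g\ge1$. If a bipartite graph with sides $B,Y$ has $|B|\le g$ and all degrees in $B$ at least $g$, then it has a $(C/g)$-spread random matching covering $B$.
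\end{lemma}

\begin{proof}
By duplicating vertices and deleting edges, we may assume that $|B|=g$ and that all degrees in $B$ equal $g$. Some matching covers $B$, which settles bounded $g$. So consider a sequence with $g\to\infty$, and put
\[\beta=g^{-3}\sum_{y\in Y}\deg(y)(g-\deg(y)).\]
We may assume that $\beta\ge c$ for a constant $c>0$, or that $\beta=o(1)$.

Suppose that $\beta\ge c$. Then at least $cg^2/2$ edges end at vertices of $Y$ of degree at most $(1-c/2)g$. Fact~\ref{fact:greedy}(i) gives an $O(1/g)$-spread matching $M$ of $\mu=\lfloor cg/8\rfloor$ such edges. By averaging, at least $cg/4$ vertices of $B$ have at least $c\mu/4$ non-neighbors in $V(M)\cap Y$. At least $cg/8$ of them are uncovered. Cover the rest of $B$ greedily, treating these vertices last. Each earlier vertex has at least $cg/8$ free neighbors, and each of the last vertices has at least $c\mu/4$. So the result is $O(1/g)$-spread.

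Suppose that $\beta=o(1)$. Then all but $o(g^2)$ edges end in a set $Y^+\subseteq Y$ of vertices of degree $g-o(g)$, and $|Y^+|=g+o(g)$. Outside a set $B^-$ of size $o(g)$, every vertex of $B$ has $o(g)$ non-neighbors in $Y^+$. Let $A\supseteq Y^+$ be the set of vertices of $Y$ of degree at least $g/4$, so that $|A\sm Y^+|=o(g)$.

If $d=g-|A|>0$, keep exactly $d$ edges from each vertex of $B$ to $Y\sm A$. This graph has $dg$ edges and maximum degree at most $g/4$, so we may start with a $(2/g)$-spread matching of size $d$ in it. Otherwise start with the empty matching. Cover the rest of $B^-$ greedily. Now $A$ has at least as many uncovered vertices as $B$. Discard the $o(g)$ surplus vertices of $A$, and cover what remains of $A\sm Y^+$ greedily. Lemma~\ref{lem:dense} applies to the remaining vertices of $B$ and $Y^+$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $1\le g=o(n)$. Let $G$ be a $k$-partite $k$-graph with parts $B,V_2,\dots,V_k$, where $|B|\le2g$ and $|V_i|=(1+o(1))n$. Suppose that $\cd{1}(G)\ge|B|-g$ and $\sum_{i\ge2}\cd{i}(G)\ge g$. Then $G$ has an $O(1/(gn^{k-2}))$-spread random matching covering $B$.
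\end{lemma}

\begin{proof}
Put $\Lambda=gn^{k-2}$. A matching that misses $u\in B$ meets at most $2k\Lambda$ edges through $u$. So the vertices of $B$ of degree at least $3k\Lambda$ can be covered greedily at the end. Deleting them preserves the hypotheses. Vertices outside $B$ have degree at most $3\Lambda$, so we may assume that $\Delta(G)\le3k\Lambda$ and $e(G)\le6kg\Lambda$.

\smallskip\noindent\emph{Step 1. A matching outside the popular vertices.}
Let $\xi=\sqrt{g/n}$, and let $Z$ be the set of vertices outside $B$ of degree at least $\xi\Lambda$. Then $|Z|\le6k^2g/\xi=o(n)$. Define
\[\lambda=e(G\sm Z)/\Lambda,\qquad\mu=\lfloor\lambda/(60k^2)\rfloor,\qquad m=\max\{|B|-g,0\}.\]
Since $\lambda\le6kg$, we have $k\mu\le g/10$. Since $e(G\sm Z)\ge(1-o(1))mn^{k-1}$, we have $m\le2\lambda g/n=o(\mu+1)$. As $m$ and $\mu$ are integers, $m\le\mu/2$ for large $n$. By Fact~\ref{fact:greedy}(i), $G\sm Z$ has an $O(1/\Lambda)$-spread matching $M$ of size $\mu$, which is empty if $\mu=0$. Condition on $M$, and put $B'=B\sm V(M)$.

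\smallskip\noindent\emph{Step 2. Reserving sets.}
Choose disjoint sets $x^u\in V_2\times\dots\times V_k$, $u\in B'$, uniformly at random outside $Z\cup V(M)$. For each $u$, select a $g$-subset $Y_u$ of $\bigcup_{i\ge2}N_i(\{u\}\cup x^u)$ by a rule depending only on $u$ and $x^u$. We say that $u$ \emph{loses} $v\in Y_u$ if $v\in V(M)$ or $v\in x^{u'}$ for some $u'\ne u$. Vertices of $Z$ are never lost. For $v\notin B\cup Z$ we have
\[\sum_{u\in B'}\PP(v\in Y_u)\le2\deg_{G\sm Z}(v)/n^{k-2}.\]
The right side is at most $2\xi g$, and its sum over all such $v$ is at most $2k\lambda g$. Given $x^u$, any $j$ specified vertices all lie in other reserved sets with probability at most $(3g/n)^j$. Hence the expected total number of losses is at most
\[2k\mu\xi g+2k\lambda g\cdot3g/n=o((\mu+1)g).\]
The probability that some $u$ loses more than $g/10$ vertices to other reserved sets is at most $2g\,2^g(3g/n)^{g/10}=o(1)$. Each $u$ loses at most $k\mu\le g/10$ vertices to $M$. So with probability at least $1/2$ there are $o((\mu+1)g)$ losses in total, and no $u$ loses more than $g/5$ vertices. Condition on this event.

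\smallskip\noindent\emph{Step 3. Choosing representatives.}
Join each $u\in B'$ to the vertices of $Y_u$ that it has not lost. In this bipartite graph all degrees in $B'$ are at least $4g/5$. Put $g'=g+m-\mu\ge9g/10$, and note that $|B'|\le g'$. A vertex of $B'$ of degree less than $g'$ has lost at least $\mu-m+1\ge(\mu+1)/2$ vertices. So the number $j$ of such vertices is $o(g)$. Cover them greedily. At most $g'-j$ vertices of $B'$ remain, each with at least $g'-j$ free neighbors, and Lemma~\ref{lem:bip} applies. Thus, conditionally on the reserved sets, we have an $O(1/g)$-spread matching of the bipartite graph that covers $B'$.

Replace each of its pairs $uv$, with $v\in V_i$, by the edge $\{u,v\}\cup(x^u\sm V_i)$. Since no lost vertex is used, these edges are disjoint from each other and from the edges of $M$.

To check spreadness, fix a set $S$ of disjoint edges. There are at most $k^{|S|}$ ways to say which vertex plays the role of $v$ in each. Before conditioning, the reserved sets contain the other prescribed vertices with probability at most $(2/n^{k-2})^{|S|}$. The conditioning in Step~2 at most doubles this probability. Given the reserved sets, all the pairs $uv$ are chosen with probability at most $(O(1/g))^{|S|}$. The product of these bounds is $(O(1/\Lambda))^{|S|}$.
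\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $b=|V_1|-a_1=o(n)$ and $\Pi=|V_2|\cdots|V_k|$. Then $H$ has at most $b\Pi$ non-edges. Let $B$ be the set of vertices of $V_1$ of degree less than $\Pi/(4k)$, and put $A=V_1\sm B$. Note that $|B|\le2b$.

For (i), we have $|M|\le|B|=o(n)$. At most $4kb$ vertices of $A$ lie in more than $\Pi/(4k)$ non-edges. Cover them greedily, and suppose that $\ell=n-o(n)$ further edges are needed. Choose $\ell$ uncovered vertices from each of $A,V_2,\dots,V_k$. Every vertex outside $V_1$ lies in at most $bn^{k-2}$ non-edges, so Lemma~\ref{lem:dense} applies to the chosen sets.

For (ii), put $m=|B|-b$. Then $d=t-a_1+m\le q+m$. Suppose that $m\ge q$, so that $0<d\le2m$. Through each member of $V_2\times\dots\times V_k$, keep exactly $m$ edges of $H\sm A$. The resulting $k$-graph has $m\Pi$ edges and maximum degree at most $\Pi/(4k)$. Fact~\ref{fact:greedy}(i) gives a spread matching of size $d$.

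Suppose that $m<q$. Since $d>0$, we must have $q=t-a_1\ge1$, and then $d=q+m<2q$. Add $b-q=|V_1|-t\ge0$ universal vertices to the part $V_2$ of $H\sm A$. Put
\[g=a_2+\dots+a_k+b-q.\]
Then $\max\{b,a_2,1\}\le g=o(n)$, and hence $h\le4g$. Lemma~\ref{lem:sparse} gives an $O(1/(hn^{k-2}))$-spread matching covering $B$. At least $|B|-(b-q)=d$ of its edges avoid the new vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:sizes}}

The shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR} allows us to shrink a part without losing codegree.

\begin{lemma}\label{lem:shift}
Let $H$ be a $k$-partite $k$-graph, and let $w\in V_i$, where $|V_i|\ge2$. There is a $k$-partite $k$-graph $H'$ on $V(H)\sm\{w\}$ with $\nu(H')\le\nu(H)$,
\[\cd{i}(H')\ge\min\{\cd{i}(H),|V_i|-1\},\qquad\text{and}\qquad\cd{j}(H')\ge\cd{j}(H)\quad(j\ne i).\]
\end{lemma}

\begin{proof}
For each $v\in V_i\sm\{w\}$ in turn, replace every edge $\{w\}\cup x$ by $\{v\}\cup x$, unless the latter is already an edge. Such a step does not increase $\nu$. Indeed, if a matching uses a new edge $\{v\}\cup x$, then exchanging $v$ and $w$ gives a matching that existed before the step.

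The degrees of $(k-1)$-sets avoiding $V_i$ do not change, and no edge avoiding $w$ is removed. If $\{w\}\cup x$ is still an edge at the end, then $x$ forms an edge with every vertex of $V_i$. Deleting $w$ now gives $H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
The upper bound of Theorem~\ref{thm:main} was proved for all $k$-graphs of order $n$. Taking $p=1$, we obtain $n'=n'(k)$ such that \eqref{eq:old} holds for every $k$-graph of order $n\ge n'$. Write $a_i=\cd{i}(H)$ and $\sigma=\sigma(H)$.

Suppose that $n_2\ge n'$. Put $m=\min\{n_2,n_3-1\}$ and $m_1=\min\{n_1,n_3-1\}$. By Lemma~\ref{lem:shift}, we can shrink the parts to sizes $m_1,m,m+1,\dots,m+1$ without increasing $\nu$, keeping the codegree sum at least $\min\{m_1,\sigma\}$. Add $m-m_1$ universal vertices to the first part. The result has order $m+1$, so it has a matching of size $\min\{m_1,\sigma\}+m-m_1$. Removing the edges through new vertices proves the theorem in this case.

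Suppose that $n_2<n'$. Take $n_3$ disjoint members $x$ of $V_3\times\dots\times V_k$. Each defines the graph of pairs in $V_1\times V_2$ that form an edge with $x$. Some family $\mathcal X$ of at least $n_32^{-n'^2}$ of them define the same graph $G$. By K\H{o}nig's theorem, $G$ has a matching of size $\min\{n_1,a_1+a_2\}$. Extend it to $\ell=\min\{n_1,\sigma\}$ disjoint pairs of $V_1\times V_2$. This uses $d\le a_3+\dots+a_k$ extra pairs.

For each extra pair $f$ and each $x\in\mathcal X$, mark $d$ vertices of $\bigcup_{i\ge3}N_i(f\cup x)$. At most $n'^2$ vertices are marked for each $x$. If $n_0$ is large, a random choice gives $\ell$ distinct members of $\mathcal X$, none containing a vertex marked for another. Assign them to the $\ell$ pairs. Each original pair forms an edge with its set. For each extra pair $f$ with set $x$, choose one of the $d$ vertices marked for $(f,x)$, using distinct vertices for distinct pairs, and substitute it into $f\cup x$. This gives $\ell$ disjoint edges.
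\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}

A \emph{sunflower} is a family of edges any two of which intersect in the same set, its \emph{kernel}. Removing the kernel from the edges leaves the \emph{petals}.

\begin{lemma}\label{lem:kernel}
Let $k\ge3$, and let $G$ be a $k$-partite $k$-graph with $|V_1|>\nu(G)$ and $|V_i|>(k^2+k+1)\nu(G)$ for $i\ge2$. Then $\tau(G)\le k\nu(G)-(k-1)\sigma(G)$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(G)$. A \emph{flower} is either a sunflower of $k+1$ edges whose kernel meets $V_1$, or a single edge, regarded as its own kernel. The kernels of any $\nu$ vertex-disjoint flowers form a cover. Indeed, an edge avoiding the kernels would be disjoint from some edge of each flower, giving $\nu+1$ disjoint edges.

Choose $\nu$ vertex-disjoint flowers for which the union $T$ of the kernels is smallest. Let $U$ be the set of all their vertices, and fix $u\in V_1\sm U$. Consider the at most $k\nu$ sets $Y$ of the form $\{v\}$ with $v\in T\cap V_1$, or $\{u,v\}$ with $v\in T\sm V_1$. Call $Y$ \emph{rich} if it is the kernel of a sunflower of $k+1$ edges whose petals avoid $U$. If $Y$ is not rich, take a maximal family of disjoint sets $e\sm Y$, where $e\supseteq Y$ is an edge and $e\sm Y$ avoids $U$. Its union has at most $k$ vertices in each part and meets every such set $e\sm Y$.

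Choose a crossing $k$-set $x\ni u$ avoiding $U$ and all these unions. Since $T$ is a cover, each $N_i(x)$ lies in $T$. If $v\in N_1(x)$, then $\{v\}$ is rich, and by minimality the kernel containing $v$ is $\{v\}$. If $v\in N_i(x)$ with $i\ge2$, then $\{u,v\}$ is rich, and by minimality the kernel containing $v$ is $\{u_v,v\}$ for some $u_v\in V_1$. Hence the at least $\sigma(G)$ vertices of $\bigcup N_i(x)$ lie in different kernels.

Let $T'$ be obtained from $T$ by removing all the vertices $u_v$. Then $|T'|\le k\nu-(k-1)\sigma(G)$. An edge $f$ avoiding $T'$ would contain exactly one $u_v$, and so would avoid $u$. Replace the flower containing $v$ by one with kernel $\{u,v\}$ and petals outside $U$. We obtain $\nu$ disjoint flowers whose kernels all avoid $f$, which is impossible. So $T'$ is a cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take a sequence of counterexamples, with codegrees $a_1\ge\dots\ge a_k$, and omit $H$ from the notation. Then
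\begin{equation}\label{eq:bad}
\nu\le n-2\qquad\text{and}\qquad\tau>k\nu-(k-1)\sigma.
\end{equation}
Put $r=n-\nu$. By \eqref{eq:old} and $\tau\le n$, we have $0\le(k-1)(\nu-\sigma)<r$. We may assume that $r=o(n)$ or $r=\Omega(n)$.

\smallskip\noindent\emph{Case 1: $r=o(n)$.}
Then $\sigma=n-o(n)$. If $a_2=\Omega(n)$, then \eqref{eq:star} holds along a subsequence. Since $\nu\le n-2$, Theorems~\ref{thm:nonext} and~\ref{thm:ext} give a set $A$ as in Theorem~\ref{thm:ext}. Otherwise we may assume that $a_2=o(n)$, and we take $A$ from Theorem~\ref{thm:one}. In both cases, property (i) and $\nu\le n-2$ give $|A|+\nu(H\sm A)\le\nu$.

Thus $\nu(H\sm A)=o(n)$ and $|V_1\sm A|>\nu(H\sm A)$, while the other parts of $H\sm A$ have size $\Omega(n)$. Since $\sigma(H\sm A)\ge\sigma-|A|$, Lemma~\ref{lem:kernel} gives
\[\tau\le|A|+k(\nu-|A|)-(k-1)(\sigma-|A|)=k\nu-(k-1)\sigma,\]
contrary to \eqref{eq:bad}.

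\smallskip\noindent\emph{Case 2: $r=\Omega(n)$.}
Let $M$ be a maximum matching, let $R$ be the set of uncovered vertices, and put $L=k^2+1$. A \emph{sunflower at} $v\in V(M)$ is a sunflower of $L$ edges, each consisting of $v$ and $k-1$ vertices of $R$.

Suppose that we have disjoint sets $K_e$, $e\in M$, where each $K_e$ is either $e$ or the kernel of a sunflower at a vertex of $e$. Then $\bigcup K_e$ is a cover. Indeed, an edge $f$ avoiding it meets at most $k$ edges of $M$, and each of these has a sunflower. Replace them in turn by edges of their sunflowers, choosing petals that avoid $f$, the earlier replacements and the kernels of the edges still to be replaced. At most $k^2$ vertices are forbidden each time, so this is possible. Adding $f$ then contradicts maximality.

Let $D$ be the set of vertices $v$ that have a sunflower at $v$ with kernel $\{v\}$. If $e\in M$ contains $v\in D$, then no other vertex of $e$ forms an edge with $k-1$ vertices of $R$, since otherwise $e$ could be replaced by two edges. In particular $v$ is unique, and we set $K_e=\{v\}$. Put
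\[d=\max\big\{0,\ \max_i(a_i-|D\cap V_i|)\big\},\]
so that $|D|\ge\sigma-kd$.

Suppose that $d>0$, and that it is attained at $i$. Each of the $r^{k-1}$ crossing $(k-1)$-subsets of $R\sm V_i$ forms an edge with at least $d$ vertices of $(V(M)\cap V_i)\sm D$. Each such vertex serves at most $kLr^{k-2}$ of these sets, since it does not serve $L$ disjoint ones. Hence $d\le kLn/r=O(1)$.

We now find $k^2d$ sunflowers at distinct vertices of $(V(M)\cap V_i)\sm D$, with disjoint kernels. Given fewer than that many, all but $O(r^{k-2})$ of the $(k-1)$-sets avoid their kernels and form no edge with the vertices already used. So some new vertex forms an edge with $\Omega(r^{k-2})$ of these sets. The Erd\H{o}s--Rado sunflower lemma \cite{ER}, which says that any sufficiently large family of $k$-sets contains a sunflower with $L$ members, gives the next sunflower.

These $k^2d$ vertices lie in distinct edges of $M$, none of which meets $D$. For these edges let $K_e$ be the kernel just found, which has at most $k-1$ vertices. For all remaining edges let $K_e=e$. Whether or not $d>0$, we obtain
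\[\tau\le k\nu-(k-1)|D|-k^2d\le k\nu-(k-1)\sigma,\]
again contrary to \eqref{eq:bad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} R.~Aharoni, A.~Georgakopoulos and P.~Spr\"ussel. Perfect matchings in $r$-partite $r$-graphs. \emph{European J. Combin.} 30 (2009), 39--42.

\bibitem{BM} C.~Bowtell and R.~Mycroft. Matchings in multipartite hypergraphs. \emph{Combinatorial Theory} 5(1) (2025), \#8.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FK} A.~Ferber and M.~Kwan. Dirac-type theorems in random hypergraphs. arXiv:2006.04370.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.

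\bibitem{Han} J.~Han. Near perfect matchings in $k$-uniform hypergraphs. \emph{Combin. Probab. Comput.} 24 (2015), 723--732.

\bibitem{HZZ} J.~Han, C.~Zang and Y.~Zhao. Matchings in $k$-partite $k$-uniform hypergraphs. arXiv:1611.00290.

\bibitem{JLS} F.~Joos, R.~Lang and N.~Sanhueza-Matamala. Robust Hamiltonicity. arXiv:2312.15262.

\bibitem{KKKOP} D.~Y.~Kang, T.~Kelly, D.~K\"uhn, D.~Osthus and V.~Pfenninger. Perfect matchings in random sparsifications of Dirac hypergraphs. arXiv:2211.01325.

\bibitem{KMP} T.~Kelly, A.~M\"uyesser and A.~Pokrovskiy. Optimal spread for spanning subgraphs of Dirac hypergraphs. arXiv:2308.08535.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Matchings in hypergraphs of large minimum degree. \emph{J. Graph Theory} 51 (2006), 269--280.

\bibitem{LWY} H.~Lu, Y.~Wang and X.~Yu. Almost perfect matchings in $k$-partite $k$-graphs. \emph{SIAM J. Discrete Math.} 32 (2018), 522--533.

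\bibitem{Ryser} OpenAI. Balanced counterexamples to Ryser's conjecture at prime orders. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PSSS} H.~T.~Pham, A.~Sah, M.~Sawhney and M.~Simkin. A toolkit for robust thresholds. arXiv:2210.03064.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\end{thebibliography}
\end{document}
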